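\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\setQ}{\mathbb{Q}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\CeqP}{\mathsf{C_{=}P}}
\newcommand{\PP}{\mathsf{PP}}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ev}{ev}

\title{The complexity of Jack characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complexity of computing the coefficients $\theta^\lambda_\mu(\alpha)$ of Jack symmetric functions in the power-sum basis. For every fixed rational $\alpha$, we prove that this problem is $\SP$-hard, with the partitions written in unary. When $\alpha$ or $1/\alpha$ is a positive integer, we prove more: deciding whether a coefficient vanishes is $\CeqP$-complete and deciding its sign is $\PP$-complete, already for rectangular $\lambda$. This extends theorems of Hepler and of Ikenmeyer, Pak and Panova on the case $\alpha=1$, and it rules out a cancellation-free rule for zonal spherical functions unless the polynomial hierarchy collapses. The complexity of the sign for the remaining values of $\alpha$ is left as a conjecture.
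\end{abstract}

\maketitle

\section{Preliminaries}

\subsection{Young diagrams and hooks}

We identify a partition $\lambda$ with its Young diagram, and write $|\lambda|$, $\ell(\lambda)$ and $\lambda'$ for its size, length and conjugate. The rectangle with $r$ rows of length $m$ is $m^r$. The centralizer of a permutation of cycle type $\mu$ has order $z_\mu$. The products of upper and lower hooks are
\[
H^U_\lambda \coloneqq \prod_{s\in\lambda}\bigl(\alpha(\arm(s)+1)+\leg(s)\bigr),\qquad
H^L_\lambda \coloneqq \prod_{s\in\lambda}\bigl(\alpha\arm(s)+\leg(s)+1\bigr).
\]
For $\alpha\neq0$ we put $\tau\coloneqq1/\alpha$.

\subsection{Jack symmetric functions and their characters}

We follow \cite[VI.10]{Mac95}. The Jack functions
$J_\lambda=H^L_\lambda P_\lambda=H^U_\lambda Q_\lambda$ are orthogonal for the inner product
$\langle p_\mu,p_\nu\rangle=\delta_{\mu\nu}z_\mu\alpha^{\ell(\mu)}$, and
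$\langle J_\lambda,J_\lambda\rangle=H^U_\lambda H^L_\lambda$. The \emph{Jack characters} are defined by
\[
J_\lambda=\sum_{\mu\vdash|\lambda|}\theta^\lambda_\mu(\alpha)\,p_\mu .
\]
The coefficient of $p_1^{|\lambda|}$ is $1$. For example,
\begin{equation}\label{eq:J22}
J_{22}=p_{1111}+2(\alpha-1)p_{211}+(\alpha^2+\alpha+1)p_{22}-4\alpha p_{31}+\alpha(1-\alpha)p_4 .
\end{equation}
At $\alpha=1$ these are the central characters of the symmetric group $S_n$. At $\alpha=2$ they are, up to an explicit positive factor, the zonal spherical functions of $S_{2n}$ relative to the hyperoctahedral group \cite[VII.2]{Mac95}. Conjugation inverts the parameter:
\begin{equation}\label{eq:duality}
\theta^{\lambda'}_\mu(\alpha)=(-\alpha)^{|\mu|-\ell(\mu)}\,\theta^\lambda_\mu(1/\alpha).
\end{equation}

\subsection{The complexity of characters}

\emph{All partitions in the input are written in unary.} This is the stronger convention for hardness results. Recall that $\GapP$ consists of the differences of two $\SP$ functions. The classes $\CeqP$ and $\PP$ consist of the languages $\{y:f(y)=0\}$ and $\{y:f(y)>0\}$, respectively, with $f\in\GapP$; see \cite{FFK94}.

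Hanlon \cite{Han88} asked for a combinatorial description of $\theta^\lambda_\mu(\alpha)$. Signed formulas have been given by Haglund and Wilson \cite{HW20} and by Ben Dali and Do\l\k{e}ga \cite{BD23}, and the rectangular case was studied by Lassalle \cite{Las08}. One would like to know whether some formula can be evaluated efficiently, and whether the cancellation can be removed. For $\alpha=1$, both questions have been answered.

\begin{theorem}[Hepler, see \cite{Hep94}]
Computing the irreducible character values $\chi^\lambda(\mu)$ of the symmetric groups is $\SP$-hard.
\end{theorem}

\begin{theorem}[Ikenmeyer--Pak--Panova, see \cite{IPP24}]
Deciding whether $\chi^\lambda(\mu)=0$ is $\CeqP$-complete, and deciding whether $\chi^\lambda(\mu)\geq0$ is $\PP$-complete.
\end{theorem}

These theorems show that the \emph{polynomial} $\theta^\lambda_\mu(\alpha)$ is hard to compute, but they say nothing about its value at any other fixed $\alpha$, and we know of no published result of that kind. The argument of \cite{IPP24} uses the Jacobi--Trudi identity, which involves only products $h_\rho$ with $\rho$ close to $\lambda$. Its Jack analogue does not have this property for general $\alpha$.

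In this paper we settle the evaluation problem at every rational parameter.

\begin{theorem}[General case]\label{thm:general}
Fix $\alpha\in\setQ$. Computing $\theta^\lambda_\mu(\alpha)$ is polynomial-time Turing equivalent to computing the permanent of a $0/1$ matrix. In particular, it is $\SP$-hard.
\end{theorem}

For two infinite families of parameters, which contain the real and quaternionic cases $\alpha=2$ and $\alpha=1/2$, a single character value of a rectangle suffices.

\begin{theorem}[Rectangular case]\label{thm:rect}
Suppose that $\alpha$ or $1/\alpha$ is a positive integer, and let $f\in\GapP$. From an input $y$ one can compute in polynomial time a rectangle $\lambda$, a partition $\mu$ and a rational number $c>0$ such that
\[
\theta^\lambda_\mu(\alpha)=c\,f(y).
\]
\end{theorem}

The consequences for vanishing, signs and cancellation-free rules are drawn in Corollary~\ref{cor:sign}. The upper bound in Theorem~\ref{thm:general} is already contained in the known formulas.

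\begin{lemma}\label{lem:upper}
We have $\theta^\lambda_\mu\in\setZ[\alpha]$. For fixed $\alpha=u/v$ with integers $u$ and $v>0$, the function $(\lambda,\mu)\mapsto v^{|\lambda|}\theta^\lambda_\mu(\alpha)$ lies in $\GapP$.
\end{lemma}
\begin{proof}
The Knop--Sahi formula \cite{KS97} writes $J_\lambda$ as a sum over all fillings $T$ of $\lambda$ by positive integers,
\[
J_\lambda=\sum_T x^T\prod_{\{s,s'\}}\bigl(1+c_{ss'}\,\delta_{T(s),T(s')}\bigr).
\]
Here $c_{ss'}=\alpha(\arm(s)+1)+\leg(s)$ if $s'$ is the left neighbour of $s$. For every other pair of boxes, $c_{ss'}$ is $0$ or $-1$, according to a simple rule. As in \cite{HW20}, we expand the product. This shows that $\theta^\lambda_\mu$ is the sum of $\prod_{\{s,s'\}\in G}c_{ss'}$ over the graphs $G$ on the boxes of $\lambda$ whose components have sizes $\mu$. Each term is computable in polynomial time and has degree at most $|\lambda|$ in $\alpha$.
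\end{proof}

\subsection{Matchings and partitions of a list}

Both reductions begin with the same encoding. A \emph{$d$-partite hypergraph} has $d$ vertex classes, each a copy of $\{1,\dotsc,h\}$, and its edges are tuples $e=(e_1,\dotsc,e_d)$. Counting perfect matchings is the $0/1$ permanent for $d=2$, which is $\SP$-hard \cite{Val79}. For $d=3$, it is $\SP$-complete under parsimonious reductions \cite{DF86,HMRS98}.

Given positive integers $a_1,\dotsc,a_\ell$ and $A$, put $a_B\coloneqq\sum_{i\in B}a_i$. A \emph{solution} is a set partition of $\{1,\dotsc,\ell\}$ all of whose blocks satisfy $a_B=A$. The next lemma is a counting form of a reduction of Garey and Johnson \cite{GJ79}.

\begin{lemma}\label{lem:encode}
Fix $d\geq2$. Take a $d$-partite hypergraph with $r$ edges and no isolated vertex, and choose an edge $e^*$. In polynomial time one can compute positive integers $a_1,\dotsc,a_\ell,A$, written in unary, and a positive integer $g$, with the following properties.
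\begin{enumerate}
\item We have $\ell=(d+1)r$ and $a_1+\dotsb+a_\ell=rA$. Every $B$ with $a_B=A$ has $d+1$ elements.
\item The number of solutions with $1$ and $2$ in the same block is $g$ times the number of perfect matchings that contain $e^*$.
\item The number of other solutions is $g$ times the number of other perfect matchings.
\end{enumerate}
\end{lemma}
\begin{proof}
Create one item of type $0$ for each edge. For each vertex $u$ of class $t$, create $\deg(u)$ items of type $t$, and mark exactly one of them. There are $r$ items of each type. Item $1$ belongs to the edge $e^*$, and item $2$ is the marked item of the vertex $e_1^*$.

Each item receives a number with $2d+2$ digits in base $(h+d)\ell+1$.
\begin{itemize}
\item There are $d+1$ \emph{type digits}. An item has $1$ in the digit of its own type, and $A$ has $1$ in all of them.
\item There are $d$ \emph{index digits}. In the $t$th one, an item of the vertex $u$ of class $t$ has $u$, the item of an edge $e$ has $h-e_t$, and $A$ has $h$.
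\item There is one \emph{mark digit}. Unmarked items of type $1$ have $d-1$, marked items of types $2,\dotsc,d$ have $1$, and $A$ has $d-1$.
\end{itemize}
All other digits are $0$. Since $d$ is fixed, the numbers are polynomially bounded. Adding digit by digit shows that their total is $rA$.

No sum of distinct items produces a carry. Hence $a_B=A$ holds exactly when $B$ consists of the item of an edge and one item of each of its vertices, the latter being all marked or all unmarked. The marked blocks of a solution therefore form a perfect matching. To extend a perfect matching to a solution, we choose at each vertex a bijection between its unmarked items and its unmatched edges. This can be done in $g=\prod_u(\deg(u)-1)!$ ways. Finally, items $1$ and $2$ share a block exactly when the block of $e^*$ is marked.
\end{proof}

\subsection{A formula involving difference operators}\label{sec:operators}

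In this subsection $\alpha$ is an indeterminate. Let $f^\perp$ denote the adjoint of multiplication by $f$, so that $p_k^\perp=\alpha k\,\partial/\partial p_k$. Let $\ev$ be the specialization with $p_1=1$ and $p_k=0$ for $k\geq2$. For a partition $\mu$ of $n$, we define a function on all partitions by
\[
C_\mu(\lambda)\coloneqq\alpha^{-n}\ev(p_\mu^\perp J_\lambda).
\]
If $\mu$ has no part equal to $1$ and $|\lambda|\geq n$, then
\begin{equation}\label{eq:Ctheta}
C_\mu(\lambda)=\alpha^{\ell(\mu)-n}\,z_\mu\,\theta^\lambda_{\mu\cup1^{|\lambda|-n}}(\alpha).
\end{equation}

Fix $N$, and represent a partition with at most $N$ rows by the point $x$ with $x_i=\lambda_i+\tau(N-i)$. For $v\in\setZ^N$ write $(T^vF)(x)=F(x-v)$. Let $1_I$ be the indicator vector of $I\subseteq\{1,\dotsc,N\}$. We use the difference operators of Knop and Sahi \cite{KS96}, in the form
\[
E_r\coloneqq\sum_{|I|=r}b_I(x)\,T^{1_I},\qquad
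b_I(x)\coloneqq\prod_{i\in I}x_i\prod_{i\in I,\,j\notin I}\frac{x_i-x_j-\tau}{x_i-x_j}.
\]
Write $p_k$ as an integer polynomial in the elementary symmetric functions $e_r$. Let $D_k$ be the result of substituting $E_r$ for $e_r$, with any fixed order of the factors.

\begin{lemma}\label{lem:operators}
The function $D_{\mu_\ell}\dotsm D_{\mu_1}1$ is a symmetric polynomial in $x$ with coefficients in $\setZ[\tau]$ and degree at most $|\mu|$. Its value at the point representing $\lambda$ is $C_\mu(\lambda)$, whatever the order of the parts of $\mu$.
\end{lemma}
\begin{proof}
If $F$ is a symmetric polynomial over $\setZ[\tau]$, then $\prod_{i<j}(x_i-x_j)\cdot E_rF$ is an antisymmetric polynomial over $\setZ[\tau]$. So $E_rF$ is a symmetric polynomial over $\setZ[\tau]$, of degree at most $\deg F+r$. This proves the first claim.

Let $x$ represent $\lambda$, and suppose that $\nu=\lambda-1_I$ is a partition, where $|I|=r$. Write $x_{ij}=x_i-x_j$. The Pieri rule and the hook formula for the norm \cite[VI.6, VI.10]{Mac95} read
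\begin{align*}
[J_\lambda]\,e_rJ_\nu&=\prod_{i\in I}\frac1{\alpha(x_i+\tau-1)}\prod_{i\in I,\,j\notin I}\frac{x_{ij}-1+\tau}{x_{ij}-1},\\
\frac{\langle J_\lambda,J_\lambda\rangle}{\langle J_\nu,J_\nu\rangle}
&=\prod_{i\in I}\alpha^2x_i(x_i+\tau-1)\prod_{i\in I,\,j\notin I}\frac{(x_{ij}-\tau)(x_{ij}-1)}{x_{ij}(x_{ij}-1+\tau)}.
\end{align*}
Their product is the coefficient of $J_\nu$ in $e_r^\perp J_\lambda$. If $\lambda-1_I$ is not a partition, then $b_I(x)=0$, because either $N\in I$ and $x_N=0$, or $x_i-x_{i+1}=\tau$ for some $i\in I$ with $i+1\notin I$. Thus
\[
e_r^\perp J_\lambda=\alpha^r\sum_{|I|=r}b_I(x)\,J_{\lambda-1_I}.
\]
Iterating this identity and using $\ev(J_\nu)=1$ gives the second claim.
\end{proof}

\subsection{Properties of the cumulants}

Fix positive integers $\mu_1,\dotsc,\mu_\ell$ with sum $n$. For $B\subseteq\{1,\dotsc,\ell\}$, let $C_B$ be the function $C_\nu$, where $\nu$ has the parts $\mu_i$ with $i\in B$. Let $\Pi(B)$ be the set of set partitions of $B$. The \emph{cumulants} $\kappa_B$, for nonempty $B$, are defined recursively by
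\begin{equation}\label{eq:cumulants}
C_B=\sum_{\mathcal B\in\Pi(B)}\ \prod_{B'\in\mathcal B}\kappa_{B'}.
\end{equation}
We express them through the shifted power sums
\[
\pi_k(\lambda)\coloneqq\sum_{i\geq1}\bigl((\lambda_i-\tau i)^k-(-\tau i)^k\bigr),
\]
and give $\pi_k$ weight $k$. For example, $C_{(2)}=\pi_2+(2\tau-1)\pi_1$.

Degree bounds for cumulants of Jack characters were obtained by \'Sniady \cite{Sni16}, for a different filtration. We prove directly the version that we need. The important point is that the top term does not involve $\alpha$.

\begin{lemma}[Cumulant Lemma]\label{lem:cumulant}
Put $w_B\coloneqq1+\sum_{i\in B}(\mu_i-1)$. Then $\kappa_B$ is a polynomial in $\pi_1,\dotsc,\pi_n$ over $\setZ[\tau,1/n!]$, and
\[
\kappa_B=\gamma_B\,\pi_{w_B}+(\text{terms of weight less than }w_B)
\]
for an integer $\gamma_B$. If $B=\{i,j,k\}$, then $\gamma_B=\mu_i\mu_j\mu_k(\mu_i+\mu_j+\mu_k-1)$.
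\end{lemma}
\begin{proof}
Take $N\geq n$. The degree of a rational function of $x$ is the degree of its numerator minus that of its denominator. If $\deg F\leq w$, then the \emph{part of degree $w$} of $F$ is $\lim_{t\to\infty}t^{-w}F(tx)$. Translation does not change this part.

The part of degree $|I|$ of $b_I$ is $\prod_{i\in I}x_i$. So, to top degree, the $E_r$ multiply like the elementary symmetric polynomials in the commuting symbols $x_iT^{1_{\{i\}}}$. It follows that $D_k$ is a finite sum $\sum_vd_{k,v}(x)T^v$ with $\deg d_{k,v}\leq k$. The part of degree $k$ of $d_{k,v}$ is $x_i^k$ if $v=k1_{\{i\}}$, and is zero for all other $v$.

Let $\varepsilon_1,\dotsc,\varepsilon_\ell$ be commuting variables with $\varepsilon_i^2=0$. By Lemma~\ref{lem:operators} and \eqref{eq:cumulants},
\[
(1+\varepsilon_jD_{\mu_j})\dotsm(1+\varepsilon_1D_{\mu_1})1=e^{S_j},
\qquad S_j\coloneqq\sum_{\varnothing\neq B\subseteq\{1,\dotsc,j\}}\kappa_B\prod_{i\in B}\varepsilon_i .
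\]
Hence $S_j=S_{j-1}+\varepsilon_je^{-S_{j-1}}D_{\mu_j}e^{S_{j-1}}$. Comparing coefficients, we find for $j=\max B$ that
\[
\kappa_B(x)=\sum_vd_{\mu_j,v}(x)\sum_{\mathcal B\in\Pi(B\setminus j)}\ \prod_{B'\in\mathcal B}\bigl(\kappa_{B'}(x-v)-\kappa_{B'}(x)\bigr).
\]
We now use induction on $|B|$. Each difference lowers the degree by at least one, and $\mu_j+\sum_{B'\in\mathcal B}(w_{B'}-1)=w_B$. So $\deg\kappa_B\leq w_B$. Only the shifts $v=\mu_j1_{\{i\}}$ contribute in degree $w_B$, and the part of that degree is $\gamma_B\sum_ix_i^{w_B}$, where
\[
\gamma_B=\sum_{\mathcal B\in\Pi(B\setminus j)}\ \prod_{B'\in\mathcal B}(-\mu_j\,w_{B'}\,\gamma_{B'}).
\]
This gives $\gamma_{\{i\}}=1$, then $\gamma_{\{i,j\}}=-\mu_i\mu_j$, and then the stated value for $|B|=3$.

It remains to change coordinates. We have $\pi_k=\sum_i(x_i-\tau N)^k-\sum_i(-\tau i)^k$, with both sums over $1\leq i\leq N$. By Newton's identities, every symmetric polynomial over $\setZ[\tau]$ of degree at most $w\leq n$ is a polynomial of weight at most $w$ in $\pi_1,\dotsc,\pi_n$ over $\setZ[\tau,1/n!]$. Its terms of weight $w$ are read off from its part of degree $w$. The resulting expression for $\kappa_B$ does not depend on $N\geq n$, since $\pi_1,\dotsc,\pi_n$ are algebraically independent on partitions with at most $n$ rows.
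\end{proof}

\begin{example}
Take $\mu=(2,2,2)$ and $\lambda=(m)$. With $(m)_k$ denoting the falling factorial, the third cumulant is
\[
(m)_6-3(m)_4(m)_2+2(m)_2^3=40m^4+\dotsb,
\]
in agreement with $w_B=4$ and $\gamma_B=2^3\cdot5$.
\end{example}

\section{Rectangular Case}

Let $k$ be a positive integer and put $\alpha=1/k$. For a Laurent polynomial $F$ in $u_1,\dotsc,u_r$, define
\[
\mathbb E[F]\coloneqq\frac{\CT(F\Delta)}{\CT(\Delta)},\qquad
\Delta\coloneqq\prod_{i\neq j}(1-u_i/u_j)^k,
\]
where $\CT$ is the constant term. The polynomials $P_\lambda(u)$ are orthogonal for the pairing $\mathbb E[F(u)G(u^{-1})]$, and the squared norm of $P_{(1)}$ is $r/(k(r-1)+1)$; see \cite[VI.10]{Mac95}. For $r\geq2$, symmetry then gives
\begin{equation}\label{eq:moment}
\mathbb E[u_i/u_j]=-\frac{k}{k(r-1)+1}\qquad(i\neq j).
\end{equation}
The following is the power-sum form of a known integral formula for rectangular Jack functions \cite{MY95}.

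\begin{lemma}\label{lem:rect}
Let $\mu\vdash mr$ have $\ell$ parts. Then
\[
\theta^{m^r}_\mu(1/k)=\frac{k^\ell H^U_{m^r}}{z_\mu}
\sum_{\varphi:\{1,\dotsc,\ell\}\to\{1,\dotsc,r\}}
\mathbb E\Bigl[(u_1\dotsm u_r)^{-m}\prod_{i=1}^\ell u_{\varphi(i)}^{\mu_i}\Bigr].
\]
\end{lemma}
\begin{proof}
The Cauchy identity states that
\[
\sum_\lambda P_\lambda(u)\,Q_\lambda=\sum_\mu z_\mu^{-1}k^{\ell(\mu)}p_\mu(u)\,p_\mu .
\]
Pair both sides with $P_{m^r}(u)=(u_1\dotsm u_r)^m$, which has norm $1$. Then expand $p_\mu(u)$ and multiply by $H^U_{m^r}$.
\end{proof}

\begin{example}
For $m=r=2$ and $\mu=(3,1)$, the sum is
\[
2\,\mathbb E[u_1/u_2]+2\,\mathbb E[u_1^2/u_2^2]=\frac{-6k}{(k+1)(k+2)}.
\]
Since $H^U_{22}=2(k+1)(k+2)/k^4$, we obtain $-4/k$, as in \eqref{eq:J22}.
\end{example}

Next we choose $\mu$ so that only two kinds of terms survive. They have opposite signs, as in the strategy of \cite{IPP24}.

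\begin{lemma}\label{lem:difference}
Let $a_1+\dotsb+a_\ell=rA$ with $r\geq2$, and put $L=kr+2$ and $m=LA$. Let $\mu$ have the parts
\[
La_1+1,\quad La_2-1,\quad La_3,\ \dotsc,\ La_\ell .
\]
Let $X_+$ count the solutions with $1$ and $2$ in the same block, and let $X_-$ count the other solutions. Then
\[
\theta^{m^r}_\mu(1/k)=\frac{k^\ell H^U_{m^r}\,r!}{z_\mu}\Bigl(X_+-\frac{k}{k(r-1)+1}X_-\Bigr).
\]
\end{lemma}
\begin{proof}
In the term of Lemma~\ref{lem:rect} indexed by $\varphi$, the exponent of $u_j$ differs from $L(a_{\varphi^{-1}(j)}-A)$ by at most $1$. Every exponent occurring in $\Delta$ has absolute value at most $k(r-1)<L-1$. So the term vanishes unless the fibres of $\varphi$ form a solution, and each solution arises from $r!$ maps. The monomial is then $u_{\varphi(1)}/u_{\varphi(2)}$, and \eqref{eq:moment} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
First let $\alpha=1/k$. Write $f=f_+-f_-$ with $f_\pm\in\SP$. For a positive integer $r$ written in binary, both
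\[
k\,f_+(y)\qquad\text{and}\qquad\bigl(k(r-1)+1\bigr)f_-(y)
\]
are $\SP$ functions of $(y,r)$. So we can construct $3$-partite hypergraphs $G_+$ and $G_-$ with these numbers of perfect matchings, of size polynomial in $|y|+\log r$.

Adding an edge on new vertices does not change the number of perfect matchings. We may thus assume that all vertex classes of both hypergraphs are copies of $\setZ/h$, with $h\geq2$. We may also assume that, in both of them, $(0,0,0)$ is an edge that meets no other edge.

Define a $4$-partite hypergraph $G$ with the edges
\[
(i,j,l,i)\ \text{ for }(i,j,l)\in G_+,\qquad (i,j,l,i+1)\ \text{ for }(i,j,l)\in G_- .
\]
A permutation of $\setZ/h$ that sends each $i$ to $i$ or $i+1$ is either the identity or the full rotation. Hence each perfect matching of $G$ comes entirely from $G_+$ or entirely from $G_-$. The first case occurs exactly when the matching contains $e^*=(0,0,0,0)$.

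The number of edges of $G$ is bounded by a polynomial in $|y|+\log r$. We can therefore choose an even $r$ above this bound, with $r$ polynomial in $|y|$. Add edges on new vertices until $G$ has exactly $r$ edges. If $G$ has an isolated vertex, then $f_+(y)=f_-(y)=0$. In that case we replace $G$ by a fixed $4$-partite hypergraph with an even number of edges, no isolated vertex and no perfect matching, and take any edge as $e^*$.

Lemma~\ref{lem:encode} now produces a list with
\[
X_+=gk\,f_+(y),\qquad X_-=g\bigl(k(r-1)+1\bigr)f_-(y).
\]
By Lemma~\ref{lem:difference}, $\theta^{m^r}_\mu(1/k)=c\,f(y)$ with $c=gk^{\ell+1}H^U_{m^r}\,r!/z_\mu>0$. The size $mr$ is polynomial in $|y|$, so all of these data are computable in polynomial time.

For $\alpha=k$, use the conjugate rectangle and \eqref{eq:duality}. The sign is unchanged, because $|\mu|-\ell(\mu)=(m-5)r$ is even.
\end{proof}

\begin{corollary}\label{cor:sign}
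Suppose that $\alpha$ or $1/\alpha$ is a positive integer. The following statements hold, also when $\lambda$ is restricted to rectangles.
\begin{enumerate}
\item Deciding whether $\theta^\lambda_\mu(\alpha)=0$ is $\CeqP$-complete under many-one reductions.
\item Deciding whether $\theta^\lambda_\mu(\alpha)>0$ is $\PP$-complete under many-one reductions.
\item Unless the polynomial hierarchy collapses to its second level, no $\SP$ function of $(\lambda,\mu)$ vanishes exactly where $\theta^\lambda_\mu(\alpha)$ does.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts (1) and (2) follow from Theorem~\ref{thm:rect} and Lemma~\ref{lem:upper}. A function as in (3) would put the problem in (1) in $\mathsf{coNP}$, so that $\CeqP=\mathsf{coNP}$. This equality implies $\mathsf{PH}=\Sigma_2^p$; see \cite{IPP24}.
\end{proof}

In particular, unless the hierarchy collapses, neither $|\theta^\lambda_\mu(2)|$ nor $\theta^\lambda_\mu(2)^2$ counts a family of objects that can be recognized in polynomial time.

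\section{General Case}

When $\tau$ is not an integer, the weight $\Delta$ is no longer a Laurent polynomial, and the proof of Lemma~\ref{lem:difference} breaks down. We isolate the solutions in a different way. First we evaluate $C_\mu$ at a formal point, where all but one of the $\pi_k$ vanish. Then we imitate that point, modulo a prime, by a partition of polynomial size.

Fix a nonzero $\alpha\in\setQ$. The identities of Lemma~\ref{lem:cumulant} and \eqref{eq:Ctheta} have coefficients in $\setQ[\alpha,\alpha^{-1}]$, so they can be specialized to this value. Take a list $a_1,\dotsc,a_\ell$ with sum $rA$, in which every $B$ with $a_B=A$ has three elements. Let $X$ be its number of solutions, and put
\[
\mu_i\coloneqq a_i+1,\qquad n\coloneqq\mu_1+\dotsb+\mu_\ell,\qquad K\coloneqq A+1 .
\]
Regard $C_\mu$ as a polynomial in $\pi_1,\dotsc,\pi_n$. Let $\Phi(s)\in\setZ[\tau,1/n!][s]$ be its value at $\pi_K=s$ and $\pi_k=0$ for $k\neq K$.

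\begin{lemma}\label{lem:top}
The polynomial $\Phi(s)$ has degree at most $r$, and
\[
[s^r]\,\Phi(s)=(A+2)^r\,\mu_1\dotsm\mu_\ell\cdot X .
\]
\end{lemma}
\begin{proof}
Here $w_B=a_B+1$. By Lemma~\ref{lem:cumulant}, a power $s^j$ can occur in the specialization of $\kappa_B$ only if $j(A+1)\leq a_B+1$. We claim that then
\begin{equation}\label{eq:key}
jA\leq a_B,\qquad\text{with equality only if }j=1\text{ and }a_B=A.
\end{equation}
For $j=0$ this holds because $a_B>0$. For $j\geq1$ it follows from $jA\leq a_B+1-j$.

Now expand $C_\mu$ by \eqref{eq:cumulants}, and choose a power $s^{j_B}$ from each block $B$ of a set partition. Summing \eqref{eq:key} over the blocks gives $\sum_Bj_B\leq r$. Equality forces the set partition to be a solution, with $j_B=1$ for every block. Such a block has three elements and $w_B=K$, so the coefficient of $s$ in $\kappa_B$ is
\[
\gamma_B=(A+2)\prod_{i\in B}\mu_i .
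\]
Every solution has $r$ blocks, and the formula follows.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $p>n$ be a prime that divides neither the numerator nor the denominator of $\alpha$, and let $y_1,\dotsc,y_n\in\setZ/p$. In time polynomial in $p$ one can construct a partition $\lambda$ with $|\lambda|\geq n$ and
\[
\pi_k(\lambda)\equiv y_k\pmod p\qquad(1\leq k\leq n).
\]
\end{lemma}
\begin{proof}
The matrix $(t^k)_{1\leq t,k\leq n}$ is invertible modulo $p$. So we can find $m_1,\dotsc,m_n\in\{0,\dotsc,p-1\}$ with $\sum_tm_tt^k\equiv y_k$ for $1\leq k\leq n$.

Put $N=np^2$. Among the indices $1,\dotsc,N$ there are $np\geq\sum_tm_t$ multiples of $p$. For each $t$, set $\rho_i=t$ at $m_t$ of these multiples, using different indices for different $t$. Set $\rho_i=0$ at all other indices, and define
\[
\lambda_i\coloneqq\rho_i+p(N+1-i)\qquad(1\leq i\leq N).
\]
This sequence is decreasing because $0\leq\rho_i<p$, and $n\leq|\lambda|\leq pN(N+1)$.

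If $\rho_i=0$, then $\lambda_i\equiv0$, and row $i$ contributes $0$ to $\pi_k(\lambda)$ modulo $p$. If $\rho_i=t\neq0$, then $\tau i\equiv0$, and row $i$ contributes $t^k$. Thus $\pi_k(\lambda)\equiv\sum_tm_tt^k\equiv y_k$.
\end{proof}

We can now combine these two lemmas by interpolation and Chinese remaindering, in the manner of Valiant \cite{Val79}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:upper}, characters can be computed with an oracle for the permanent. For the converse, take a bipartite graph with $r$ edges. We may assume that it has no isolated vertex, since otherwise it has no perfect matching. Lemma~\ref{lem:encode} with $d=2$ gives a list as above, with $\ell=3r$, for which $X/g$ is the number of perfect matchings. It suffices to compute $X$.

Suppose first that $\alpha\neq0$, and let $p$ be a prime as in Lemma~\ref{lem:realize}. For each $s\in\{0,1,\dotsc,r\}$, construct a partition $\lambda^{(s)}$ with
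\[
\pi_K(\lambda^{(s)})\equiv s,\qquad \pi_k(\lambda^{(s)})\equiv0\quad(1\leq k\leq n,\ k\neq K)\pmod p .
\]
All parts of $\mu$ exceed $1$, so by \eqref{eq:Ctheta} one call to the character oracle gives $C_\mu(\lambda^{(s)})$. The coefficients of $C_\mu$ as a polynomial in the $\pi_k$ lie in $\setZ[\tau,1/n!]$, and are therefore $p$-integral. Consequently,
\[
C_\mu(\lambda^{(s)})\equiv\Phi(s)\pmod p .
\]
Since $r<p$, interpolation gives $[s^r]\Phi(s)$ modulo $p$. We have $n=r(A+3)$, so the factors $A+2$ and $\mu_i$ in Lemma~\ref{lem:top} are at most $n$ and are invertible modulo $p$. Hence we know $X$ modulo $p$.

Do this for the first $\ell^2$ admissible primes. By Chebyshev's estimate they are bounded by a polynomial in $n$, so every query has polynomial size in unary. Their product exceeds $\ell^\ell\geq X$, and the Chinese remainder theorem determines $X$.

Finally, let $\alpha=0$. Then $J_\lambda=e_{\lambda'}\prod_j\lambda'_j!$, see \cite{Sta89}. Take $\lambda=r^A$, and let $\nu$ have the parts $a_1,\dotsc,a_\ell$. The coefficient of $p_\nu$ in $e_A^r$ is $(-1)^{rA-\ell}\,r!\,X/z_\nu$, so a single query determines $X$.
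\end{proof}

\section{Conjectures involving the remaining parameters}

The reduction in the general case uses only congruences, and so it gives no information about signs. We have not proved the following statement for any $\alpha$ outside the two families of Theorem~\ref{thm:rect}.

\begin{conjecture}
For every rational $\alpha>0$, deciding whether $\theta^\lambda_\mu(\alpha)>0$ is $\PP$-complete.
\end{conjecture}

Both of our reductions also use cycle types with many parts greater than $1$. For $\mu=(k,1^{n-k})$, the value at $\alpha=1$ can be computed in polynomial time by one step of the Murnaghan--Nakayama rule and the hook length formula. We do not know the complexity of this case for general $\alpha$.

\begin{thebibliography}{HMRS98}

\bibitem[BD23]{BD23} H.~Ben Dali and M.~Do\l\k{e}ga, \emph{Positive formula for Jack polynomials, Jack characters and proof of Lassalle's conjecture}, arXiv:2305.07966.

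\bibitem[DF86]{DF86} M.~E. Dyer and A.~M. Frieze, \emph{Planar 3DM is NP-complete}, J. Algorithms \textbf{7} (1986), 174--184.

\bibitem[FFK94]{FFK94} S.~Fenner, L.~Fortnow and S.~Kurtz, \emph{Gap-definable counting classes}, J. Comput. System Sci. \textbf{48} (1994), 116--148.

\bibitem[GJ79]{GJ79} M.~R. Garey and D.~S. Johnson, \emph{Computers and intractability}, Freeman, 1979.

\bibitem[Han88]{Han88} P.~Hanlon, \emph{Jack symmetric functions and some combinatorial properties of Young symmetrizers}, J. Combin. Theory Ser. A \textbf{47} (1988), 37--70.

\bibitem[Hep94]{Hep94} C.~T. Hepler, \emph{On the complexity of computing characters of finite groups}, thesis, University of Calgary, 1994.

\bibitem[HMRS98]{HMRS98} H.~B. Hunt III, M.~V. Marathe, V.~Radhakrishnan and R.~E. Stearns, \emph{The complexity of planar counting problems}, SIAM J. Comput. \textbf{27} (1998), 1142--1167.

\bibitem[HW20]{HW20} J.~Haglund and A.~T. Wilson, \emph{Macdonald polynomials and chromatic quasisymmetric functions}, Electron. J. Combin. \textbf{27} (2020), arXiv:1701.05622.

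\bibitem[IPP24]{IPP24} C.~Ikenmeyer, I.~Pak and G.~Panova, \emph{Positivity of the symmetric group characters is as hard as the polynomial time hierarchy}, Int. Math. Res. Not. (2024).

\bibitem[KS96]{KS96} F.~Knop and S.~Sahi, \emph{Difference equations and symmetric polynomials defined by their zeros}, Int. Math. Res. Not. (1996), 473--486.

\bibitem[KS97]{KS97} F.~Knop and S.~Sahi, \emph{A recursion and a combinatorial formula for Jack polynomials}, Invent. Math. \textbf{128} (1997), 9--22.

\bibitem[Las08]{Las08} M.~Lassalle, \emph{A positivity conjecture for Jack polynomials}, Math. Res. Lett. \textbf{15} (2008), 661--681.

\bibitem[Mac95]{Mac95} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem[MY95]{MY95} K.~Mimachi and Y.~Yamada, \emph{Singular vectors of the Virasoro algebra in terms of Jack symmetric polynomials}, Comm. Math. Phys. \textbf{174} (1995), 447--455.

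\bibitem[\'Sni16]{Sni16} P.~\'Sniady, \emph{Structure coefficients for Jack characters: approximate factorization property}, arXiv:1603.04268.

\bibitem[Sta89]{Sta89} R.~P. Stanley, \emph{Some combinatorial properties of Jack symmetric functions}, Adv. Math. \textbf{77} (1989), 76--115.

\bibitem[Val79]{Val79} L.~G. Valiant, \emph{The complexity of computing the permanent}, Theoret. Comput. Sci. \textbf{8} (1979), 189--201.

\end{thebibliography}
\end{document}
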